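\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[text={6in,8.6in},centering]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]

\newcommand{\hn}{\mathbb{H}^{N}}
\newcommand{\dv}{\,{\rm d}v}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}
\title[Best constants in L$^p$-Poincar\'e-Hardy inequalities]
{Best constants in L$^p$-Poincar\'e-Hardy inequalities\\ on the hyperbolic space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the best constant $c(N,p)$ with which the Hardy weight $r^{-p}$ can be added to the sharp $p$-Poincar\'e inequality on $\hn$. It is positive if and only if $2\le p<N$. It equals the Euclidean Hardy constant $[(N-p)/p]^p$ exactly on an interval $p_*(N)\le p<N$, and $p_*(N)\sim2\log N/\log\log N$. Moreover, we compute $c(N,p)$ up to a factor $1+o(1)$ as $N\to\infty$, uniformly in $p$. For all $N\ge3$ and $1<p<N$ we also prove that $p^{-p}[(N-1)^2+\beta r^{-2}]^{p/2}$ is a Hardy weight for the $p$-Laplacian if and only if $\beta\le\min\{p-1,(N-p)^2\}$. This extends the sharp L$^2$-Poincar\'e-Hardy inequality to all these exponents, with an explicit optimal constant.
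\end{abstract}

\maketitle

\section{Introduction}

Consider the hyperbolic space $\hn$, $N\ge2$, with gradient $\nabla$ and volume element ${\rm d}v$, and let $r$ be the geodesic distance from a fixed pole $o$. For $N\ge3$ and $u\in C_c^\infty(\hn)$, the spectral gap of the Laplacian and Hardy's inequality combine into
\begin{equation}\label{L2}
\int_{\hn}|\nabla u|^2\dv-\frac{(N-1)^2}{4}\int_{\hn}u^2\dv\ge\frac14\int_{\hn}\frac{u^2}{r^2}\dv ,
\end{equation}
and neither constant can be increased. See \cite{AK,BGG}, and \cite{BGGP,FP} for later developments. For general $p>1$ the sharp Poincar\'e constant is $\Lambda_p:=[(N-1)/p]^p$, see \cite{NN}. We write
\[
Q(u):=\int_{\hn}|\nabla u|^p\dv-\Lambda_p\int_{\hn}|u|^p\dv
\]
and denote by $c(N,p)\ge0$ the largest $c$ such that
\begin{equation}\label{PH}
Q(u)\ge c\int_{\hn}\frac{|u|^p}{r^p}\dv\qquad\text{for all }u\in C_c^\infty(\hn).
\end{equation}
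Berchio, D'Ambrosio, Ganguly and Grillo obtained the following extension of \eqref{L2}.

\begin{prop}[\cite{BDGG}]\label{old}
If $p\ge2$ and $N\ge1+p(p-1)$, then
\[
c(N,p)\ge c_0(N,p):=(p-1)\Big(\frac{N-1}{p}\Big)^{p-2}\Big(\frac{p-1}{p}\Big)^2 .
\]
\end{prop}

They regard the restrictions on $N$ and $p$ as technical, and for $p>2$ they make no claim of optimality. This leaves the following question.

\vspace{.3truecm}\noindent{\it Problem.} For which $N$ and $p$ is $c(N,p)$ positive, and what is its value? What is the sharp L$^p$ form of \eqref{L2}?
\vspace{.3truecm}

The closest later results concern Sobolev remainders. For $p\ge2N/(N-1)$, Nguyen \cite{Ng} bounds $Q(u)$ from below by the Dirichlet integral of the Euclidean rearrangement of $u$. Together with the Euclidean Hardy inequality this gives a weight which is optimal at the pole but decays exponentially. Do, Ganguly, Lam and Lu \cite{DGLL} pass to $\mathbb R^N$ by a change of function. Besides the sharp Sobolev term, they obtain a weight which is $O(r^{2-p})$ at the pole and has a tail proportional to $r^{-p}$. This weight can be nonnegative only if $\frac12(1+\sqrt{4N-3})\le p\le2+\sqrt N$. Where it is nonnegative, their reduction can also be combined with the Euclidean Hardy inequality, so the value of $c(N,p)$ there should be regarded as implicit in their method. The function used in Lemma \ref{base} below is modelled on their remainder.

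In this paper we find the exact range of validity of \eqref{PH}. We compute $c(N,p)$ exactly for all $p$ above a threshold of order $\log N/\log\log N$, and asymptotically below it. In particular, for fixed $p>2$ the ratio $c(N,p)/c_0(N,p)$ grows like $(\log N)^{p-2}$. We then answer the second question in closed form for all $N\ge3$ and $1<p<N$. No symmetrization is used. The proofs rest on the classical reduction to a Riccati inequality, see \cite{KKPZ}, and on a monotonicity property of that inequality with respect to $N$ and $p$.

\vskip8pt
Section \ref{S2} contains the statements. Section \ref{S3} collects the facts on Riccati inequalities which are used throughout. The range of \eqref{PH} and the threshold are treated in Section \ref{S4}, the asymptotics in Section \ref{S5}, and the L$^p$ form of \eqref{L2} in Section \ref{S6}.

\section{Preliminaries and results}\label{S2}

For $1<p<N$ let
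\[
H(N,p):=\Big(\frac{N-p}{p}\Big)^p
\]
be the best constant in Hardy's inequality on $\mathbb R^N$. Concentrating test functions at $o$ in normal coordinates, one sees that
\begin{equation}\label{local}
\text{if }\int_{\hn}|\nabla u|^p\dv\ge\int_{\hn}W(r)|u|^p\dv\text{ on }C_c^\infty(\hn),\text{ then }\liminf_{r\to0}r^pW(r)\le H(N,p).
\end{equation}
Hence $c(N,p)\le H(N,p)$. Our first result shows that equality holds in all the dimensions $N>p\ge 2$ left out by Proposition \ref{old}.

\begin{thm}\label{range}
Let $N\ge2$ and $p>1$. Then $c(N,p)>0$ if and only if $2\le p<N$. In this range
\begin{equation}\label{explicit}
H(N,p)-\Big(\frac{N-1}{p}\Big)^{p-1}\,\frac{\big(N-1-p(p-1)\big)_+}{p}\le c(N,p)\le H(N,p).
\end{equation}
\end{thm}

\begin{rem}\label{compare}
For $N\ge1+p(p-1)$, Taylor's formula shows that the lower bound in \eqref{explicit} equals
\[
c_0(N,p)\cdot p\int_0^1(1-t)\Big(1-\frac{p-1}{N-1}\,t\Big)^{p-2}\dd t .
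\]
Since $p\int_0^1(1-t)^{p-1}\dd t=1$, it is strictly larger than $c_0(N,p)$ for every $p>2$. For $p=2$ it is $1/4$.
\end{rem}

The Euclidean constant in fact persists far into the range $N>1+p(p-1)$, and there is a single transition.

\begin{thm}\label{threshold}
For every $N\ge3$ there is $p_*(N)\in\big[2,\frac12(1+\sqrt{4N-3})\big]$ such that
\[
c(N,p)=H(N,p)\quad\text{if }p_*(N)\le p<N,\qquad c(N,p)<H(N,p)\quad\text{if }2\le p<p_*(N).
\]
The sequence $p_*(N)$ is nondecreasing, $p_*(3)=2$, and $p_*(N)>2$ for $N\ge4$.
\end{thm}

To locate the transition, let $j_\nu$ be the first positive zero of the Bessel function $J_\nu$. Put
\[
\mu_2:=\frac14,\qquad \mu_p:=\frac{(p-2)^2}{4}\,j_{1/(p-2)}^2\quad(p>2),
\]
and
\[
K(N,p):=\frac{2(p-1)}{p}\,\mu_p\Big(\frac{N-1}{p}\,\log\frac{N}{\sqrt p}\Big)^{p-2}.
\]

\begin{thm}\label{asym}
For every $\eta\in(0,1)$ there is $N_\eta$ such that, for all $N\ge N_\eta$ and all $p\in[2,N)$,
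\begin{equation}\label{asymeq}
\min\{H(N,p),(1-\eta)K(N,p)\}\le c(N,p)\le\min\{H(N,p),(1+\eta)K(N,p)\}.
\end{equation}
\end{thm}

\begin{cor}\label{corasym}
As $N\to\infty$ one has $p_*(N)\sim2\log N/\log\log N$. For fixed $p>2$,
\[
c(N,p)\sim\frac{(p-1)(p-2)^2}{2p}\,j_{1/(p-2)}^2\Big(\frac{N\log N}{p}\Big)^{p-2}.
\]
\end{cor}

For instance, $c(N,4)\sim\frac{3\pi^2}{32}N^2\log^2N$.

\begin{rem}
For fixed $N$ and $2<p<p_*(N)$ we have no closed formula for $c(N,p)$, and we have none for $p_*(N)$ if $N\geq4$. Lemma \ref{criterion} characterizes $c(N,p)$ exactly through a first order ODE.
\end{rem}

The power $r^{-p}$ is the natural one at the pole, whereas at infinity the natural remainder is of order $r^{-2}$ for every $p$. For a weight which has both behaviors, the best constant is always explicit, and exponents $p<2$ are allowed as well.

\begin{thm}\label{sharp}
Let $N\ge3$, $1<p<N$ and $\beta\ge0$. The inequality
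\begin{equation}\label{sharpeq}
\int_{\hn}|\nabla u|^p\dv\ge\frac1{p^p}\int_{\hn}\Big((N-1)^2+\frac{\beta}{r^2}\Big)^{p/2}|u|^p\dv
\end{equation}
holds for all $u\in C_c^\infty(\hn)$ if and only if
\[
\beta\le\min\{p-1,\,(N-p)^2\}.
\]
\end{thm}

For $p=2$ this is \eqref{L2}. The next consequence applies, in particular, in the whole range of Proposition \ref{old}.

\begin{cor}\label{square}
Let $p\ge2$ and $N\ge p+\sqrt{p-1}$. Then for all $u\in C_c^\infty(\hn)$
\[
Q(u)\ge\frac{p-1}{2p}\Big(\frac{N-1}{p}\Big)^{p-2}\int_{\hn}\frac{|u|^p}{r^2}\dv,
\]
and the constant is sharp.
\end{cor}

This constant has the same form as the one found in \cite{BFT} for logarithmic corrections to Euclidean Hardy inequalities.

\begin{rem}
The sufficiency part of Lemma \ref{criterion} needs only $\Delta r\ge(N-1)\coth r$. By Laplacian comparison, all the above inequalities therefore hold, with the same constants, on every $N$-dimensional Cartan-Hadamard manifold with sectional curvatures at most $-1$. Moreover $|\nabla u|$ may be replaced by $|\partial_ru|$.
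\end{rem}

\section{Related Riccati inequalities on the half-line}\label{S3}

From now on
\[
n:=N-1,\qquad a:=\frac np,\qquad \eps:=\frac{p-1}{n},\qquad p':=\frac p{p-1},\qquad x=x(r):=\coth r-1 .
\]
Thus $\Lambda_p=a^p$, $H(N,p)=a^p(1-\eps)^p$, $1/a=p'\eps$ and $x'=-x(x+2)$. For a positive, locally Lipschitz function $Y$ on $(0,\infty)$ we set
\[
\RR[Y]:=\frac{Y'}{a}+pY\coth r-(p-1)Y^{p'}=1+\frac{Y'}a+pxY-\Psi(Y),
\]
where $\Psi(Y):=(p-1)Y^{p'}-pY+1$. A positive continuous function $\omega$ on $(0,\infty)$ is called \emph{$(n,p)$-admissible} if $\RR[Y]\ge\omega^p$ a.e.\ for some such $Y$. In this definition $n$ may be any positive real number.

We have $\Psi(0)=1$, $\Psi(1)=\Psi'(1)=0$ and $\Psi''(Y)=p'Y^{p'-2}$. If $p\ge2$, it follows that $\Psi(Y)/(Y-1)^2$ is nonincreasing and that
\begin{equation}\label{Psi}
\frac{p'}2\,\frac{(Y-1)^2}{\max\{1,Y\}}\le\Psi(Y)\le\frac{p'}2\,\frac{(Y-1)^2}{\min\{1,Y\}} .
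\end{equation}

We shall use two changes of unknown, both checked by direct substitution. For positive $m$ and $Z$,
\begin{equation}\label{product}
\RR[m^{p-1}Z]=m^{p-2}\Big\{\frac{mZ'}{a}+pZ\big(\eps m'+m\coth r-m^2\big)+m^2\big(1-\Psi(Z)\big)\Big\}.
\end{equation}
If $\omega$ is smooth and $Y=\omega^{p-1}e^{n\rho}$, then $\RR[Y]\ge\omega^p$ is equivalent to
\begin{equation}\label{logform}
\rho'+\coth r+\eps\,\frac{\omega'}{\omega}\ge\omega\,\Phi_p(n\rho),\qquad
\Phi_p(\sigma):=\frac{(p-1)e^{\sigma/(p-1)}+e^{-\sigma}}{p}.
\end{equation}
The function $\Phi_p$ is convex, with minimum $\Phi_p(0)=1$.

The first lemma is a radial form of the Allegretto-Piepenbrink principle, see \cite{PT,KKPZ}. We include the proof because we need $Y$ to be positive.

\begin{lem}\label{criterion}
Let $1<p<N$. A positive continuous function $\omega$ is $(N-1,p)$-admissible if and only if
\begin{equation}\label{weighted}
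\int_{\hn}|\nabla u|^p\dv\ge a^p\int_{\hn}\omega(r)^p|u|^p\dv\qquad\text{for all }u\in C_c^\infty(\hn).
\end{equation}
\end{lem}

\begin{proof}
Let $\RR[Y]\ge\omega^p$ and $u\in C_c^\infty(\hn\setminus\{o\})$. We have ${\rm div}(Y\nabla r)=Y'+nY\coth r$, so integration by parts and Young's inequality give
\begin{align*}
\int_{\hn}\Big(\frac{Y'}a+pY\coth r\Big)|u|^p\dv&=-\frac pa\int_{\hn}Y|u|^{p-2}u\,\partial_ru\dv\\
&\le\int_{\hn}\big(a^{-p}|\partial_ru|^p+(p-1)Y^{p'}|u|^p\big)\dv .
\end{align*}
This proves \eqref{weighted} for such $u$. Since $p<N$, the general case follows by cutting off near $o$ and using Fatou's lemma.

Conversely, assume \eqref{weighted}. By approximation it holds for Lipschitz functions with compact support. For $\delta>0$ let $Y_\delta$ be the maximal solution, to the right of $\delta$, of $\RR[Y]=\omega^p$, $Y(\delta)=0$. It is positive for $r>\delta$, because $Y_\delta'>0$ at any zero. Given $T>\delta$ in its domain, let $u=1$ on $[0,\delta]$, and
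\[
u(r)=\exp\Big(-a\int_\delta^rY_\delta^{1/(p-1)}\Big)\ \text{ on }[\delta,T],\qquad u(r)=u(T)(T+1-r)_+\ \text{ for }r\ge T.
\]
On $(\delta,T)$ we have $(|u'|^p-a^p\omega^pu^p)\sinh^nr=-a^{p-1}(Y_\delta u^p\sinh^nr)'$. Hence \eqref{weighted} gives
\[
a^{p-1}Y_\delta(T)\sinh^nT\le\int_T^{T+1}\sinh^nr\dd r .
\]
So $Y_\delta$ exists on $[\delta,\infty)$ and is locally bounded, uniformly in $\delta$. As $\delta\downarrow0$, $Y_\delta$ increases to a positive solution of $\RR[Y]=\omega^p$ on $(0,\infty)$.
\end{proof}

The next lemma describes the obstruction coming from infinity.

\begin{lem}\label{tail}
Let $p>1$ and $\RR[Y]\ge1+V$ a.e.\ on $(0,\infty)$, where $V\ge0$ is continuous.
\begin{itemize}
\item[(a)] $\Psi(Y)\le pxY$ wherever $Y\ge1$, and $Y(r)\to1$ as $r\to\infty$.
\item[(b)] Suppose that $Y\le2$ and $\Psi(Y)\ge\theta\frac{p'}2(Y-1)^2$ on $(T,\infty)$, with $\theta>0$. Then
\[
\int_T^\infty Vw^2\dd r\le\Big(\frac{2}{\theta p'a^2}+\frac p2\,x(T)\Big)\int_T^\infty w'^2\dd r\qquad\text{for all }w\in C_c^1(T,\infty).
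\]
\item[(c)] $\liminf_{r\to\infty}r^2V(r)\le1/(2p'a^2)$.
\end{itemize}
\end{lem}

\begin{proof}
(a) We have $Y'/(aY)\ge\Psi(Y)/Y-px$. The right-hand side is increasing in $r$, and in $Y$ for $Y\geq1$. Suppose that it equals $\delta>0$ at a point where $Y\ge1$. Then $Y'\ge a\delta Y$ from that point on, so $Y\to\infty$. Eventually $Y'\ge CY^{p'}$ with $C>0$, and $Y$ blows up at a finite radius, a contradiction. This proves the first claim, which implies $\limsup_{r\to\infty}Y\le1$.

Next fix $y\in(0,1)$. For large $r$ we have $Y'/a\ge\Psi(y)-px\ge\Psi(y)/2$ wherever $Y\le y$. Hence $Y\ge y$ eventually.

(b) Multiply $V\le(Y-1)'/a-\Psi(Y)+2px$ by $w^2$ and integrate by parts. The claim follows from
\[
-\frac2a(Y-1)ww'\le\theta\frac{p'}2(Y-1)^2w^2+\frac{2w'^2}{\theta p'a^2},
\]
together with $w(r)^2\le(r-T)\int_T^\infty w'^2$ and $x(r)\le x(T)e^{-2(r-T)}$.

(c) By (a), part (b) applies for any $\theta<1$ and all large $T$. The best constant in $\int w'^2\ge C\int w^2/r^2$ on $C_c^1(T,\infty)$ is $1/4$. Let $T\to\infty$ and $\theta\to1$.
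\end{proof}

The following monotonicity property is the key to the exact results.

\begin{lem}\label{mono}
Fix $\ell\ge1$ and put $\omega_\gamma(r):=(1+(\gamma/r)^\ell)^{1/\ell}$. Let $1<p\le\tilde p$ and $\tilde p-1<\tilde n\le n$, and set
\[
\gamma=1-\frac{p-1}{n},\qquad\tilde\gamma=1-\frac{\tilde p-1}{\tilde n}.
\]
If $\omega_\gamma$ is $(n,p)$-admissible, then $\omega_{\tilde\gamma}$ is $(\tilde n,\tilde p)$-admissible.
\end{lem}

\begin{proof}
By \eqref{logform} there is $\rho$ such that
\begin{equation}\label{Pform}
\rho'+P_\gamma\ge\omega_\gamma\big(\Phi_p(n\rho)-1\big),\qquad
P_\gamma:=\coth r+(1-\gamma)\frac{\omega_\gamma'}{\omega_\gamma}-\omega_\gamma .
\end{equation}
We show that the same $\rho$ works for $(\tilde n,\tilde p)$. Note that $0<\tilde\gamma\le\gamma<1$. Let $\tau=\gamma(r^\ell+\gamma^\ell)^{-1/\ell}\in(0,1)$, which is increasing in $\gamma$. Then
\[
rP_\gamma=r\coth r-(1-\gamma)\tau^\ell-(r^\ell+\gamma^\ell)^{1/\ell},\qquad
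\partial_\gamma(rP_\gamma)=\tau^\ell-\tau^{\ell-1}-(1-\gamma)\partial_\gamma\tau^\ell<0 .
\]
Thus $P_{\tilde\gamma}\ge P_\gamma$, and clearly $\omega_{\tilde\gamma}\le\omega_\gamma$. Next,
\[
p\big(\Phi_p(\sigma)-1\big)=(p-1)\big(e^{\sigma/(p-1)}-1\big)+e^{-\sigma}-1
\]
is nonnegative. Its derivative in $p$ is $e^t-1-te^t\le0$, where $t=\sigma/(p-1)$. So $\Phi_p(\sigma)$ is nonincreasing in $p$. By convexity,
$1\le\Phi_{\tilde p}(\tilde n\rho)\le\Phi_p(\tilde n\rho)\le\Phi_p(n\rho)$.
Hence the change of parameters does not decrease the left-hand side of \eqref{Pform} and does not increase its right-hand side.
\end{proof}

\section{Proof of Theorem \ref{range} and Theorem \ref{threshold}}\label{S4}

\begin{lem}\label{base}
Let $p\ge2$, let $n\ge p(p-1)$ be real, and set $\gamma=1-\eps$ and $\lambda=\gamma^p-1+p\eps$. Then $(1+\lambda r^{-p})^{1/p}$ is $(n,p)$-admissible.
\end{lem}

\begin{proof}
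Take
\[
Y=\coth^{p-1}r-\frac{1-\gamma^{p-1}}{r^{p-1}}=Z\coth^{p-1}r,
\]
where $Z=1-\theta(1-\gamma^{p-1})$ and $\theta=(r\coth r)^{1-p}\in(0,1)$. Since $\Psi(Z)/(Z-1)^2$ is nonincreasing and $p'\le2$,
\[
\Psi(Z)\le\theta^2\Psi(\gamma^{p-1})\le\theta^{p'}\Psi(\gamma^{p-1})=(r\coth r)^{-p}\,\Psi(\gamma^{p-1}).
\]
Using $(p-1)/a=p\eps\le1$, we get
\begin{align*}
\RR[Y]&=\frac{Y'}a+(1-\Psi(Z))\coth^pr\\
&\ge\Big(1+\frac{1-p\eps}{\sinh^2r}\Big)\coth^{p-2}r+\frac{p\eps(1-\gamma^{p-1})-\Psi(\gamma^{p-1})}{r^p}.
\end{align*}
The first term is at least $1$, and the last numerator equals $\lambda$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{range}.}
If $p\ge N$, then $r^{-p}$ is not locally integrable, so $c(N,p)=0$. If $p<\min\{2,N\}$, then $c(N,p)=0$ by Lemma \ref{criterion} and Lemma \ref{tail}(c).

Let $2\le p<N$. The upper bound in \eqref{explicit} follows from \eqref{local}. If $N-1\ge p(p-1)$, Lemmas \ref{base} and \ref{criterion} give $c(N,p)\ge a^p\lambda$. This is the lower bound in \eqref{explicit}, and it is positive by Remark \ref{compare}. If $N-1<p(p-1)$, apply Lemma \ref{base} with the real parameter $n=p(p-1)$, for which $\lambda=\gamma^p$. Lemma \ref{mono} with $\ell=\tilde p=p$ and $\tilde n=N-1$, followed by Lemma \ref{criterion}, gives $c(N,p)\ge H(N,p)$. \qed

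\medskip
\noindent{\bf Proof of Theorem \ref{threshold}.}
Let $S_N=\{p\in[2,N):c(N,p)=H(N,p)\}$. By Theorem \ref{range}, this set contains $\frac12(1+\sqrt{4N-3})$. We have $(1+t^p)^{\tilde p/p}\ge1+t^{\tilde p}$ for $t\ge0$ and $\tilde p\ge p$. So Lemma \ref{criterion} and Lemma \ref{mono} with $\ell=p$ show that
\[
p\in S_N,\quad p\le\tilde p<\tilde N\le N\quad\Longrightarrow\quad\tilde p\in S_{\tilde N}.
\]
Hence $S_N$ is an interval with right endpoint $N$, and $p_*(N):=\inf S_N$ is nondecreasing in $N$. For fixed $u$, both sides of \eqref{PH} with $c=H(N,p)$ are continuous in $p\in[2,N)$. Therefore $p_*(N)\in S_N$.

Finally, $c(N,2)=1/4$ by \eqref{explicit} and Lemma \ref{tail}(c). This equals $H(N,2)$ only for $N=3$. \qed

\section{Proof of Theorem \ref{asym} and Corollary \ref{corasym}}\label{S5}

The idea is that, for large $N$, the term $pxY$ in $\RR[Y]$ acts as a Dirichlet condition near $r=\log(N/\sqrt p)$. Beyond this radius the problem is almost linear. We first record the solution of the limiting problem.

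\begin{lem}\label{bessel}
Let $p\ge2$. Then $\mu_p$ is the best constant in
\[
\int_1^\infty w'^2\dd t\ge\mu_p\int_1^\infty \frac{w^2}{t^p}\dd t,\qquad w\in C_c^1(1,\infty),
\]
and $\frac14\le\mu_p\le ep^2$. The equation $-w''=\mu_pt^{-p}w$ has a positive solution $w_p$ on $(1,\infty)$, and $0\le w_p'/w_p\le1/(t-1)$.
\end{lem}

\begin{proof}
Take $w_2=\sqrt t$ and, for $p>2$, $w_p=\sqrt t\,J_\nu(j_\nu t^{-1/(2\nu)})$ with $\nu=1/(p-2)$. These are positive solutions, so the inequality holds. They are positive and concave on $(1,\infty)$, which gives the bounds on $w_p'/w_p$.

For $p=2$ sharpness is classical. For $p>2$ we have $w_p(1)=0$, $w_p$ is bounded and $w_p'=O(t^{1-p})$. Sharpness follows by cutting $w_p$ off linearly on $[L,2L]$ and letting $L\to\infty$. Finally, $t^{-p}\le t^{-2}$ gives $\mu_p\ge\frac14$. The function $\min\{t-1,1/p\}$, cut off in the same way, gives $\mu_p\le ep^2$.
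\end{proof}

\noindent{\bf Proof of Theorem \ref{asym}.}
Write $H=H(N,p)$, $K=K(N,p)$ and
\[
R=\log\frac N{\sqrt p},\qquad\gamma=1-\eps,\qquad\lambda_K=\frac K{a^p}=\frac{2\mu_pR^{p-2}}{p'a^2},\qquad\bar p=\frac{3\log N}{\log\log N}.
\]
For $\bar p\le p<N$ and $N$ large we have
\[
K/H\ge\lambda_K\ge N^{-2}\big(\tfrac12\log N\big)^{\bar p-2}=N^{1+o(1)}.
\]
For these $p$, \eqref{asymeq} just says that $c(N,p)=H$, and by Theorem \ref{threshold} it is enough to prove this for $p=\bar p$.

We may therefore assume $2\le p\le\bar p$. All limits below are taken as $N\to\infty$ and are uniform in such $p$. We have
\begin{equation}\label{limits}
a\to\infty,\qquad\gamma\to1,\qquad p/R\to0,\qquad a^2pe^{-2R}=n^2/N^2\to1 .
\end{equation}

\medskip
\noindent{\bf Upper bound.} Let $\lambda=c(N,p)/a^p$. By Lemma \ref{criterion} there is $Y$ with $\RR[Y]\ge1+\lambda r^{-p}$. Fix $L>0$ and put $T=R+L$. By \eqref{limits},
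\[
\frac p2\,x(T)=(1+o(1))\,\frac{e^{-2L}}{a^2}.
\]
At points of $(T,\infty)$ where $Y\ge1$, Lemma \ref{tail}(a) and \eqref{Psi} give $(1-1/Y)^2\le2px(T)$. Hence $Y\le1+o(1)$ on $(T,\infty)$. By \eqref{Psi}, Lemma \ref{tail}(b) applies with $\theta=1-o(1)$. Rescaling Lemma \ref{bessel} to $(T,\infty)$ and using $p'\le2$, we obtain
\[
\lambda\le\big(1+e^{-2L}+o(1)\big)\frac{2\mu_pT^{p-2}}{p'a^2}=\big(1+e^{-2L}+o(1)\big)\lambda_K .
\]
It remains to choose $L$ with $e^{-2L}<\eta$ and to recall that $c(N,p)\le H$.

\medskip
\noindent{\bf Lower bound.} Now let $\lambda=\min\{\gamma^p,(1-\eta)\lambda_K\}$ and $V=\lambda r^{-p}$. For large $N$ we construct $Y$ with $\RR[Y]\ge1+V$.

Put $S=\sinh^{-2}r$ and $m=(1+\gamma^2S)^{1/2}$. By H\"older's inequality,
\[
m(\eps m'+m\coth r)=(1+S)^{1/2}(1+\gamma^3S)\ge(1+\gamma^2S)^{3/2}=m^3 .
\]
So for $Y=m^{p-1}(1-\zeta)$ with $0\le\zeta<1$, formula \eqref{product} gives
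\begin{equation}\label{lower}
\RR[Y]\ge-\frac{m^{p-1}\zeta'}{a}+m^p\big(1-\Psi(1-\zeta)\big).
\end{equation}

For $r\ge R-1$ define $\xi(r)=\frac{\rm d}{{\rm d}r}\log w_p\big(r/(R-2)\big)$. By Lemma \ref{bessel},
\[
0\le\xi\le1,\qquad-\xi'-\xi^2=\mu_p(R-2)^{p-2}r^{-p}.
\]
Extend $\xi$ continuously so that it is constant on $[2,R-1]$, affine on $[1,2]$ and zero on $(0,1]$. Set $\theta=1-\eta/2$ and $\zeta=2\theta\xi/(p'a)$. Since $\zeta\le2/a\to0$, \eqref{Psi} gives for large $N$
\begin{equation}\label{Psismall}
\Psi(1-\zeta)\le\frac{p'\zeta^2}{2\theta}=\frac{2\theta\xi^2}{p'a^2}\le\frac2{a^2}.
\end{equation}
We check $\RR[Y]\ge1+V$ in three regions.

\smallskip
\noindent\emph{The region $r>R-1$.} Here $\zeta'\le0$. As $m\ge1$, \eqref{lower} and \eqref{Psismall} yield
\[
\RR[Y]-1\ge\frac{2\theta}{p'a^2}(-\xi'-\xi^2)=\theta\Big(1-\frac2R\Big)^{p-2}\frac{\lambda_K}{r^p}\ge V
\]
for large $N$, because $p/R\to0$.

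\smallskip
\noindent\emph{The region $1<r<R-1$.} We have $m^p-1\ge U:=\frac p2\gamma^2S$. We claim that $V\le\frac34U$. The function $r^p/\sinh^2r$ is log-concave, so it suffices to check the endpoints.

At $r=1$ and for $p\ge4$, the bound $\sinh^21<\frac32$ gives $\frac34U\ge\gamma^2\ge\lambda$. At $r=1$ and for $p\le4$, we use $\lambda\le\lambda_K\to0$. At $r=R-1$, \eqref{limits} and Lemma \ref{bessel} give
\[
a^2U\to2e^2>14,\qquad a^2V=O(p^2/R^2)\to0 .
\]
This proves the claim.

On $(2,R-1)$ we have $\zeta'=0$ and $U\ge14/a^2$. Hence
\[
\RR[Y]-1-V\ge U\Big(\frac14-\frac2{a^2}\Big)-\frac2{a^2}\ge0 .
\]
On $(1,2)$ we have $0\le\zeta'\le2/a$, and $m$ is bounded away from $1$. Hence
\[
\RR[Y]-1-V\ge m^p\Big(\frac{1-m^{-2}}4-\frac4{a^2}\Big)\ge0 .
\]

\smallskip
\noindent\emph{The region $r<1$.} Here $\RR[Y]\ge m^p$. If $p\le4$, then $m^p\ge1+(\gamma/\sinh1)^pr^{-p}\ge1+V$, since $\lambda\to0$. If $p\ge4$, put $B=\gamma/r$, so that $B\ge\frac23$ for large $N$. The elementary inequality $S\ge r^{-2}-\frac13$ gives
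\[
m^4\ge\big(B^2+\tfrac23\big)^2\ge1+B^4 .
\]
Therefore $m^p\ge1+B^p\ge1+V$.

\smallskip
By Lemma \ref{criterion}, $c(N,p)\ge a^p\lambda=\min\{H,(1-\eta)K\}$. \qed

\medskip
\noindent{\bf Proof of Corollary \ref{corasym}.}
For $p=t\log N/\log\log N$ with $t>0$ fixed, the bounds on $\mu_p$ give $K/H=N^{t-2+o(1)}$. By Theorem \ref{asym}, for large $N$ we have $p\ge p_*(N)$ if $t>2$, and $p<p_*(N)$ if $t<2$. For fixed $p$ we have $K/H\to0$, so $c(N,p)\sim K$. \qed

\section{Proof of Theorem \ref{sharp} and Corollary \ref{square}}\label{S6}

In this section
\[
q:=\sqrt{p-1},\qquad\gamma:=\frac qn,\qquad\omega(r):=\Big(1+\frac{\gamma^2}{r^2}\Big)^{1/2}.
\]
With this $\omega$, inequality \eqref{weighted} is \eqref{sharpeq} with $\beta=p-1$. For $p\le2$ we compare with the linear case in the real dimension $1+1/\gamma$.

\begin{lem}\label{small}
If $1<p\le2$ and $n\ge2q$, then $\omega$ is $(n,p)$-admissible.
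\end{lem}

\begin{proof}
Here $\eps=q\gamma\le\gamma\le\frac12$. The function $Y_0=\coth r-\gamma/r$ is positive and satisfies
\[
2\gamma Y_0'+2Y_0\coth r-Y_0^2=\omega^2+\frac{1-2\gamma}{\sinh^2r}\ge\omega^2 .
\]
By \eqref{logform} for the pair $(1/\gamma,2)$, the function $\rho_0=\gamma\log(Y_0/\omega)$ solves
\begin{equation}\label{lin}
\rho'+\coth r+\gamma\,\omega'/\omega\ge\omega\cosh(\rho/\gamma).
\end{equation}
Where $\rho_0>0$ we have $\coth r+\gamma\omega'/\omega\ge Y_0>\omega$. So $\rho=\min\{\rho_0,0\}$ also solves \eqref{lin} a.e.

Consider $F(z):=\Phi_p(qz)=(q^2e^{z/q}+e^{-qz})/(1+q^2)$. It satisfies $F(0)=1$, $F'(0)=0$ and, for $z\le0$,
\[
F''=F+(q^{-1}-q)F'\le F .
\]
Hence $F(z)\le\cosh z$ for $z\le0$, so that $\Phi_p(n\rho)=F(\rho/\gamma)\le\cosh(\rho/\gamma)$. Also $\eps\omega'\ge\gamma\omega'$, because $\omega'<0$. Thus \eqref{lin} implies \eqref{logform}.
\end{proof}

For $p>2$ everything reduces to the real dimension in which $p-1=(N-p)^2$. There the weight is sharp both at the pole and at infinity.

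\begin{lem}\label{corner}
If $p>2$ and $n=q(q+1)$, then $\omega$ is $(n,p)$-admissible.
\end{lem}

\begin{proof}
Now $\gamma=1/(q+1)$ and $\eps=1-\gamma$. With $s:=1-2\gamma\in(0,1)$ we have
\begin{equation}\label{const}
2\eps=1+s,\qquad p'\eps^2=p\gamma^2\ge\tfrac12,\qquad(p-2)\gamma^2=(2-p')\eps^2=s .
\end{equation}
The function $g:=1/r-x$ decreases from $1$ to $0$, and
\[
0<-g'=\frac1{r^2}-\frac1{\sinh^2r}=g^2-2x(1-g)\le\min\big\{g^2,\tfrac13\big\}.
\]
It follows that $(\log(x/g^3))'\le-2+\sqrt3<0$. At $r=1.35$ one has $x>0.144$ and $g<0.6$. Therefore
\begin{equation}\label{xg}
x\ge\tfrac23g^3\qquad\text{whenever }g\ge\tfrac35 .
\end{equation}

\medskip
\noindent\emph{Step 1: the choice of $Y$.} Put
\[
m=1+\gamma x,\qquad\varphi=g^2(1-g),\qquad k=g+s\varphi,\qquad Z=1-\frac{\eps k}m,\qquad Y=m^{p-1}Z .
\]
Since $1-k=(1-g)(1-sg^2)>0$, we have $0<Z<1$. One computes
\[
\eps m'+m\coth r-m^2=\eps sx,\qquad -m'=x(m-s)\le xm .
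\]
The second relation gives $mZ'/a\ge-p\gamma^2(k'+kx)$. Define $v=1-\omega^2/m^2$ and $J=q+1-g$. From $1/r=x+g$ and the formula for $g'$ we get
\begin{equation}\label{v}
m^2v=\gamma^2(2Jx-g^2),\qquad
\gamma^2\Big(-k'-kx-\frac{k^2}2\Big)+\frac{m^2v}2=s(\gamma x+\gamma^2X),
\end{equation}
where
\[
X:=-\varphi'-\frac\varphi r-\frac s2\varphi^2=g(2-3g)|g'|-g^2(1-g)(x+g)-\frac s2g^4(1-g)^2 .
\]
Insert these relations into \eqref{product}, and use $\frac{p'}2m^2(1-Z)^2=\frac p2\gamma^2k^2$. This yields
\begin{equation}\label{D}
\frac{\RR[Y]-\omega^p}{ps\gamma^2m^{p-2}}\ge D:=Ax+X-E_1-E_2,
\end{equation}
where $A=(\gamma+\eps Z)/\gamma^2$ and
\[
E_1=\frac{m^2}{ps\gamma^2}\Big(\Psi(Z)-\frac{p'}2(1-Z)^2\Big),\qquad
E_2=\frac{m^2}{ps\gamma^2}\Big((1-v)^{p/2}-1+\frac p2v\Big).
\]
It remains to show that $D\ge0$.

\medskip
\noindent\emph{Step 2: bounds for $A$ and $E_1$.} We have $Z\ge1-\eps k$ and $q^2(1-s)=2q^2/(q+1)\ge1$. Hence
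\begin{equation}\label{A}
A\ge(q+1)^2-q^2k=2q+1+q^2(1-k)\ge2q+2-g=2J+g .
\end{equation}
Let $\zeta=1-Z\le k$. We have $\Psi(1-\zeta)=p'\int_0^\zeta(\zeta-t)(1-t)^{p'-2}\dd t$, and Bernoulli's inequality gives $(1-t)^{p'-2}\le1+(2-p')\frac t{1-t}$. Therefore
\[
\Psi(Z)-\frac{p'}2\zeta^2\le p'(2-p')\zeta^3\,\Sigma(\zeta),
\]
where
\[
\Sigma(\zeta):=\sum_{i\ge0}\frac{\zeta^i}{(i+2)(i+3)}=\frac{\zeta+(1-\zeta)\log(1-\zeta)-\zeta^2/2}{\zeta^3}.
\]
The function $\Sigma$ is increasing and convex, with $\Sigma(0)=\frac16$, $\Sigma(\frac34)<0.29$ and $\Sigma(1)=\frac12$. Also $k\le(1+s/4)g$ and $(1+s/4)^3\le1+s=2\eps$. By \eqref{const},
\begin{equation}\label{E1}
E_1\le\frac{k^3}{\eps}\,\Sigma(k)\le2g^3\,\Sigma(k)\le g^3 .
\end{equation}

\medskip
\noindent\emph{Step 3: points where $v\ge0$.} Here $(1-v)^{p/2}\le1-v$. By \eqref{v} and \eqref{const},
\[
E_2\le\frac{2Jx-g^2}{2p\gamma^2}\le2Jx-g^2 .
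\]
So \eqref{A} and \eqref{E1} give $D\ge gx+g^2-g^3+X$. Using $|g'|\le\frac13$ and $s<1$ in $X$, we obtain
\[
D\ge g\Big[x(1-g+g^2)-\big(g-\tfrac23\big)_+\Big]+g^2(1-g)^2\big(1-\tfrac12g^2\big).
\]
The bracket is clearly nonnegative if $g\le\frac23$. If $g>\frac23$, then \eqref{xg} gives
\[
x(1-g+g^2)\ge\tfrac34x\ge\tfrac13g^3\ge g-\tfrac23 .
\]
Hence $D\ge0$.

\medskip
\noindent\emph{Step 4: points where $v<0$.} By \eqref{v}, $2x(2-g)<g^2$. This forces $g<\frac35$, since otherwise \eqref{xg} would give $2x(2-g)\ge\frac43\cdot\frac{21}{25}g^2>g^2$. Moreover $|v|\le m^2|v|\le\gamma^2g^2$. By Taylor's formula and \eqref{const},
\[
E_2\le\frac{p-2}{8s\gamma^2}\,m^2v^2(1+|v|)^{(p-2)/2}\le\frac{g^4}8\,e^{g^2/2}\le0.15\,g^4 .
\]
Since $k\le\frac54g\le\frac34$, \eqref{E1} and the convexity of $\Sigma$ give $E_1\le g^3(\frac13+0.42\,g)$. Substituting $|g'|=g^2-2x(1-g)$ in $X$, we find
\[
X=g^3(1-2g)-xg(1-g)(4-5g)-\frac s2g^4(1-g)^2 .
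\]
Now $A\ge4-g$, $g(4-5g)\le1$ and $g(1-g)^2\le\frac4{27}$. Collecting these bounds,
\[
D\ge3x+g^3\big(\tfrac{16}{27}-2.57\,g\big)\ge3x-2.57\,g^3\big(g-\tfrac29\big).
\]
If $g\le\frac29$ we are done. Otherwise $t:=1/g\in(\frac53,\frac92)$. As $r<t$, we have $x>2e^{-2t}$, and so
\[
\frac{3x}{g^3(g-\frac29)}\ge f(t):=\frac{54\,t^4e^{-2t}}{9-2t}.
\]
Finally,
\[
\frac{f'(t)}{f(t)}=\frac{4(t-3)^2}{t(9-2t)}\ge0,\qquad f(\tfrac53)>2.62 .
\]
Thus $D\ge0$ in this case too.
\end{proof}

\noindent{\bf Proof of Theorem \ref{sharp}.}
Suppose that \eqref{sharpeq} holds. Then $\beta\le(N-p)^2$ by \eqref{local}. Apply Lemma \ref{criterion} and Lemma \ref{tail}(c) with $V=(1+\beta/(nr)^2)^{p/2}-1$. This gives
\[
\frac{p\beta}{2n^2}\le\frac1{2p'a^2}=\frac{p(p-1)}{2n^2},
\]
that is, $\beta\le p-1$.

For the converse it suffices, by Lemma \ref{criterion}, to show that $(1+\beta/(nr)^2)^{1/2}$ is $(n,p)$-admissible for $\beta=\min\{p-1,(N-p)^2\}$. If $p\le2$, then $\beta=p-1$ and $n\ge2\ge2q$, so Lemma \ref{small} applies.

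Let $p>2$ and $n_0=q(q+1)$. Let $Y_0$ be the function given by Lemma \ref{corner} for the pair $(n_0,p)$. If $n\ge n_0$, then $\beta=q^2$, and we take $Y(r)=Y_0(nr/n_0)$. Since $\coth r\ge\coth(nr/n_0)$, we get
\[
\RR[Y]\ge\Big(1+\frac{q^2}{n^2r^2}\Big)^{p/2}.
\]
If $p-1<n<n_0$, then $\beta=(N-p)^2$. Since $q/n_0=1-(p-1)/n_0$, Lemma \ref{mono} with $\ell=2$ allows us to pass from $(n_0,p)$ to $(n,p)$. It gives the claim, because $1-(p-1)/n=(N-p)/n$. \qed

\medskip
\noindent{\bf Proof of Corollary \ref{square}.}
Use \eqref{sharpeq} with $\beta=p-1$, together with $(1+t)^{p/2}\ge1+\frac p2t$. By Lemma \ref{criterion} and Lemma \ref{tail}(c), no constant larger than $a^p/(2p'a^2)=\frac{p-1}{2p}a^{p-2}$ is possible. \qed

\end{document}
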